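\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\fix}{fix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{folg}[theorem]{Corollary}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hfill{$\square$}\smallskip}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathcal{E}}}

\begin{document}
\begin{center}
{\Large\bf Exactly seven extremal doubly even codes have a primitive
automorphism group.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
Let $C$ be an extremal doubly even self-dual binary code of any length.
We prove that $\Aut(C)$ is a primitive permutation group if and only if $C$ is
the second order Reed--Muller code of length 32 or an extended quadratic
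residue code of length 8, 24, 32, 48, 80 or 104.
This list was previously known for 2-transitive groups.
The main new ingredient is a result on alternating trilinear forms. It implies
that every self-dual code of length $n\geq 1024$ invariant under a primitive
affine group has minimum distance at most $n/8$.
}

\section{Introduction.}

The minimum distance of a binary code $C=C^\perp\leq\F_2^n$ satisfies
\begin{equation}\label{bound}
d(C)\leq 4\lfloor n/24\rfloor+4\ \mbox{ for } n\not\equiv_{24}22,\qquad
d(C)\leq 4\lfloor n/24\rfloor+6\ \mbox{ for } n\equiv_{24}22
\end{equation}
by \cite{Rains}, and $C$ is extremal if it attains this bound.
If $C$ is doubly even then $8$ divides $n$. Extremal codes of length $24m$ are
always doubly even \cite{Rains}.
By \cite{Zhang} an extremal doubly even code has length $n\leq 3928$.
Examples are known for only 13 lengths, the largest being 136.
The usual way to look for more is to prescribe automorphisms, so one wants to
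know which groups can occur.

Most results on this question treat one length at a time. For $n=72$ a long
sequence of papers, including \cite{Nebe}, has led to $|\Aut(C)|\leq 2$
(see \cite{BK}, which also reports Tomar's announcement that the group is
trivial). For $n=120$ see \cite{BCW}.
A result for all lengths is the classification of the extremal doubly even
codes with a 2-transitive group, due to Malevich and Willems \cite{MW} and
completed by Chigira, Harada and Kitazume \cite{CHK}.
Self-dual codes for almost simple groups of rank 3 were studied by
Rodrigues \cite{Rod}.

Here we treat all primitive groups and all lengths (Theorem \ref{main}).
In particular no primitive group yields an extremal doubly even code of a new
length. We do not decide whether codes of such lengths exist.

The main difficulty lies in the affine groups with a small point stabilizer,
such as $2^{11}{:}23$ or $2^9{:}73$. For these the code is an ideal of square
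zero in the group algebra of an elementary abelian 2-group. We pass to leading
terms in the exterior algebra and produce a word of weight $n/8$
(Theorem \ref{affine}). For $n\geq1024$ the argument is elementary, and it
includes the case of length 1024 settled in \cite{CHK}.
The other primitive groups are excluded mainly by counting fixed points.
No new machine computation is needed. Some of the results we quote depend on
computations or on the classification of finite simple groups.

\section{Fixed points of automorphisms.}

In this section $C=C^\perp\leq\F_2^n$. Let $K\leq\Aut(C)$ have $\ell$ orbits on
the coordinates and let $C(K)$ be its fixed code.
As in \cite{Bou} and \cite{Nebe} we use two maps to $\F_2^\ell$.
The map $\pi$ records the value of a word of $C(K)$ on each orbit, and $\Phi$
records the sum of the entries of a word of $C$ over each orbit.
Self-duality gives
\begin{equation}\label{dual}
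\pi(C(K))=\Phi(C)^\perp .
\end{equation}
If $|K|$ is odd, then $\Phi(x)=\pi(\sum_{g\in K}gx)$ for $x\in C$, and
$\Phi=\pi$ on $C(K)$. So in this case $\pi(C(K))$ is self-dual.

We write $\fix(g)$ for the number of fixed points of $g$. The first lemma is a
character version of the necessary condition in \cite[Theorem 2.1]{GN}.

\begin{lemma}\label{parity}
Let $g\in\Aut(C)$ have odd order $e$, where $-1$ is a power of $2$ modulo $e$.
Then $\fix(g)$ is even. This applies if $e$ is a power of $3$ or
$e\in\{5,11,13,17\}$.
\end{lemma}

\bew
Let $\varphi$ be the Brauer character of $C$. The module is defined over $\F_2$,
so $\varphi(h^2)=\varphi(h)$ for all $h\in\langle g\rangle$, and hence
$\varphi(g^{-1})=\varphi(g)$. Since $\F_2^n/C$ is the dual module of $C$, we get
$\fix(g)=\varphi(g)+\varphi(g^{-1})=2\varphi(g)$, and $\varphi(g)$ is an algebraic
integer.
\eb

The next lemma follows Bouyuklieva's method for lengths $24m$ \cite{Bou}. Put
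$$\E:=\{8,16,24,32,40,56,64,72,80,88,112,120,128,136,176,184,232\}.$$

\begin{lemma}\label{inv}
Let $C$ be extremal and doubly even, and let $g\in\Aut(C)$ be an involution with
$f>0$ fixed points. Then $n\in\E$. If $n=64$ then $12\leq f\leq 20$.
\end{lemma}

\bew
Write $n=24m+8r=2c+f$ with $0\leq r\leq2$. We may assume that $m\geq1$ and
$g=(1,2)\ldots(2c-1,2c)$. Put
$$D:=\{(x_1+x_2,\ldots,x_{2c-1}+x_{2c})\mid x\in C\}.$$
Then $v\in D^\perp$ if and only if $(v_1,v_1,\ldots,v_c,v_c,0,\ldots,0)\in C$.
The words $x+gx$ show that $D\subseteq D^\perp$. As $C$ is doubly even, all
weights in $D^\perp$ are even, so $D$ contains the all-ones vector.
Hence $c$ is even, and the set of moved points supports a word of $C$.
So does its complement, which gives $f\geq4m+4$.

There is a self-dual code between $D$ and $D^\perp$, and its minimum distance is
at least $2m+2$. By (\ref{bound}) this forces $c\geq12m-12$ for odd $m$ and
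$c\geq12m-2$ for even $m$. Thus
$$4m+4\leq f\leq 8r+24\ \ (m\mbox{ odd}),\qquad
4m+4\leq f\leq 8r+4\ \ (m\mbox{ even}).$$
Both assertions follow.
\eb

\begin{lemma}\label{product}
Suppose that $\Aut(C)$ contains $L_2(7)^j$ in its product action on $8^j$ points.
Then $d(C)\leq8$ if $j=2$, and $d(C)\leq64$ if $j=3$.
\end{lemma}

\bew
The $L_2(7)$-module $M=\F_2^8$ has composition factors $1,1,S_+,S_-$, where
$S_+$ and $S_-$ are absolutely simple of dimension 3 and dual to each other.
Let $e_\pm\in\F_2Z_7$ be the primitive idempotent acting as the identity on
$S_\pm$. The 3-dimensional space $e_\pm M$ generates one of the two invariant
Hamming codes $H_\pm$, and $H_++H_-$ is the even weight code.

For $\epsilon\in\{+,-\}^j$ put $S_\epsilon=\bigotimes_i S_{\epsilon_i}$, and define
$e_\epsilon$ and $H_\epsilon$ in the same way.
The simple module $S_\epsilon$ occurs once in $M^{\otimes j}$, and its dual is
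$S_{-\epsilon}$. So exactly one of $S_\epsilon$ and $S_{-\epsilon}$ occurs in $C$.
If $S_\epsilon$ does, then $e_\epsilon C=e_\epsilon M^{\otimes j}$ by dimension, and
hence $H_\epsilon\subseteq C$. This gives a word of weight $4^j$.
For $j=2$ the two sign vectors that occur differ in exactly one place.
Then $C$ contains the tensor product of a Hamming code with the even weight
code, which has a word of weight $8$.
\eb

\section{Self-dual codes for affine groups.}

Let $V=\F_2^k$ and $X=V^*$. We regard $\Lambda^jV$ as the space of alternating
$j$-linear forms on $X$. A subspace of $X$ is called \emph{isotropic} for a set
of forms if they all restrict to zero on it.
We begin with a standard fact on pairs of forms.

\begin{lemma}\label{pencil}
Two alternating bilinear forms $\alpha,\beta$ on an $\F_2$-space of dimension at
least $2t$ have a common isotropic subspace of dimension $t$.
\end{lemma}

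\bew
We use induction on $t$. If the radical of $\alpha$ contains some $v\neq0$, put
$M=\langle v\rangle$. Otherwise $\beta(x,y)=\alpha(Ax,y)$ for a self-adjoint
operator $A$, and we let $M$ be spanned by the $A^iv$ for some $v\neq0$.
Then each $\alpha(A^iv,A^jv)$ has the form $\alpha(w,w)$ or $\beta(w,w)$, and so
vanishes. In both cases $M$ is isotropic for $\alpha$ and $\beta$, and the space
$M'$ of vectors orthogonal to $M$ for both forms has codimension at most
$\dim M$. If $\dim M<t$, apply the induction hypothesis to $M'/M$.
\eb

\begin{lemma}\label{tri}
Let $k\geq10$ and let $U\leq\Lambda^3V$ satisfy $U\wedge U=0$.
Then $U$ has an isotropic subspace of dimension $3$.
\end{lemma}

\bew
After restricting the forms we may assume that $k=10$, and also that there is
some $0\neq u\in U$. It suffices to find subspaces $Y\leq W\leq X$ with
\begin{equation}\label{flag}
\dim Y=3,\qquad \dim W=6,\qquad u|_W\neq0,\qquad u(Y,W,W)=0.
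\end{equation}
Indeed, extend a basis $y_1,y_2,y_3$ of $Y$ by $e_1,e_2,e_3$ to a basis of $W$.
Then $u(e_1,e_2,e_3)=1$, and every $u'\in U$ satisfies
$$0=(u\wedge u')(e_1,e_2,e_3,y_1,y_2,y_3)=u'(y_1,y_2,y_3).$$

Choose $0\neq a\in X$. The alternating form $u(a,\cdot,\cdot)$ on the
9-dimensional space $X/\langle a\rangle$ is degenerate, so $u(a,b,X)=0$ for some
$b\notin\langle a\rangle$. Apply Lemma \ref{pencil} to the forms
$u(a,\cdot,\cdot)$ and $u(b,\cdot,\cdot)$ on $X/\langle a,b\rangle$.
We obtain a 6-dimensional subspace $W_0$ such that $a$ and $b$ lie in the radical
of $u|_{W_0}$. An alternating trilinear form in dimension 4 has a nonzero radical,
so the radical of $u|_{W_0}$ has dimension at least 3.
If $u|_{W_0}\neq0$ this gives (\ref{flag}).

Otherwise let $Z\supseteq W_0$ be a maximal isotropic subspace for $u$, and put
$z=\dim Z$, so that $6\leq z\leq9$. For $e\notin Z$ the form
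$\omega_e:=u(e,\cdot,\cdot)|_Z$ is nonzero and depends only on $e+Z$.
Let $2s$ be its rank. We can choose $e$ so that $z-s-1\geq3$.
For $z\geq7$ any $e\notin Z$ will do. For $z=6$ the Pfaffian of $\omega_e$ is a cubic
form in the four coordinates of $e+Z$. It has a nontrivial zero by Chevalley's
theorem, and there $s\leq2$.

Now take $p,q\in Z$ with $\omega_e(p,q)=1$. Their orthogonal complement in $Z$
has dimension $z-2$ and rank $2s-2$, so it contains a subspace of dimension
$z-s-1$ that is isotropic for $\omega_e$. Let $Y$ be a 3-dimensional subspace of it.
Then $Y$ and $W=Y+\langle e,p,q\rangle$ satisfy (\ref{flag}).
\eb

For $k=9$ we use the action of a group.

\begin{lemma}\label{nine}
Let $k=9$ and let $H\leq\GL(V)$ be irreducible of odd order. Then every
$H$-invariant subspace $U\leq\Lambda^3V$ with $U\wedge U=0$ has an isotropic
subspace of dimension $3$.
\end{lemma}

\bew
\emph{Case 1: $H$ contains an element $g$ of order $73$.}
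Extend scalars to $\F_{512}$. There is a basis $x_i$ $(i\in\mathbb{Z}/9)$ with
$gx_i=\zeta^{2^i}x_i$, where $\zeta$ has order 73, such that the Frobenius map
$\sigma$ sends $x_i$ to $x_{i+1}$. For a triple $T\subset\mathbb{Z}/9$ the monomial
$x_T$ is an eigenvector of weight $\sum_{i\in T}2^i\in\mathbb{Z}/73$.
The powers of 2 form a $(73,9,1)$ difference set, so their pairwise sums are
distinct. Therefore distinct triples of equal weight are disjoint.

Suppose that $U\otimes\F_{512}$ contains an eigenvector $u$ of weight $w\neq0$, and
let $x_T$ occur in $u$. The triple $T$ has at most six nonzero differences, so
$T\cap(T+j)=\emptyset$ for some $j$. The weight of $T+j$ is $2^jw\neq w$.
Hence $T$ is the only triple of weight $w$ in $T\cup(T+j)$, and
$x_T\wedge x_{T+j}$ occurs in $u\wedge\sigma^ju$. This contradicts $U\wedge U=0$.
So only the weight 0 occurs, and $\dim U\leq3$.
For independent $a,b\in X$ the linear equations $u(a,b,c)=0$ $(u\in U)$ then have
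a solution $c\notin\langle a,b\rangle$, and $\langle a,b,c\rangle$ is isotropic.

\smallskip
\emph{Case 2: $73$ does not divide $|H|$.}
We first show that $V=V_1\oplus V_2\oplus V_3$ can be identified with $\F_8^3$ so that
$H$ contains
$$A:=\{(\alpha,\beta,\gamma)\in(\F_8^*)^3\mid\alpha\beta\gamma=1\}.$$
The group $H$ is solvable, so its Fitting subgroup $F$ contains $C_H(F)$.
If a prime $p$ divides $|F|$, then $H$ has a nontrivial elementary abelian normal
$p$-subgroup. By Clifford's theorem the order of 2 modulo $p$ divides 9, whence $p=7$.
So $F$ lies in a Sylow 7-subgroup $(\F_8^*)^3$ of $\GL(V)$, and it acts
nontrivially on each $V_i$.

If $|F|=7$ then $H\leq7{:}3$, which has no simple module of dimension 9.
If $|F|=7^3$ then $A\leq F$. Let $|F|=7^2$, say
$F=\{\alpha^{c_1}\beta^{c_2}\gamma^{c_3}=1\}$ with $c_i\in\F_7$ not all zero.
As $F$ is not cyclic, $V$ is not a homogeneous $F$-module.
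So the $V_i$ are its homogeneous components, and some $h\in H$ permutes them
cyclically by semilinear maps. Put $Q=\{1,2,4\}\leq\F_7^*$.
Since $h$ normalizes $F$, there is $\lambda\in\F_7^*$ with
$c_{i+1}\in\lambda c_iQ$ for all $i$ modulo 3. Thus all $c_i$ are nonzero and
$\lambda^3\in Q$, so $\lambda\in Q$. Twisting the identifications $V_i=\F_8$ by field
automorphisms now makes the $c_i$ equal, and then $F=A$.

Extend scalars to $\F_8$. Let $x_a$ $(a\in Q)$ be a basis of $V_1\otimes\F_8$,
permuted by the Frobenius map, on which $A$ acts by $\alpha^a$.
Let $y_a$ and $z_a$ be the corresponding bases for $V_2$ and $V_3$.
Write $\hat x_a$ for the product of the two $x_b$ with $b\neq a$, and similarly
$\hat y_a$. The characters of $A$ form the group $\F_7^3/\langle(1,1,1)\rangle$.
A monomial in the $x_a$ has weight 0 if its degree is 0 or 3, weight in $Q$ if its
degree is 1, and weight in $-Q$ if its degree is 2.
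The weight of $\hat x_1y_1$ has the representatives
$$(6,1,0),\ (0,2,1),\ (1,3,2),\ (2,4,3),\ (3,5,4),\ (4,6,5),\ (5,0,6),$$
and only the first belongs to a monomial of degree 3.
So $\hat x_1y_1$, and likewise each $\hat x_ay_a$, spans a weight space of
$\Lambda^3V\otimes\F_8$. Consequently either all three $\hat x_ay_a$ lie in
$U\otimes\F_8$, or none of them occurs in any element of $U$.
In the first case write $1\to2$, and define $i\to j$ similarly for all $i\neq j$.

Assume that $U$ has no isotropic subspace of dimension 3. Equivalently, $U$ has
nonzero image under every linear surjection $V\to\F_2^3$.
Suppose that neither $1\to2$ nor $2\to1$.
Let $p,q:U\to\F_2$ be induced by the projections onto $V_1$ and $V_2$.
The surjection $(v_1,v_2,v_3)\mapsto v_1+v_2$ then induces $p+q$.
So $p$, $q$ and $p+q$ are nonzero, and $(p,q)$ takes the values $(1,0)$ and $(0,1)$
at some $u,u'\in U$. By averaging we may assume that $A$ fixes $u$ and $u'$.
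Modulo the $z_a$ they are then nonzero multiples of $x_1x_2x_4$ and $y_1y_2y_4$,
so $u\wedge u'\neq0$, which is impossible.

Hence any two of $1,2,3$ are joined by an arrow, and after renumbering
$1\to2\to3$. But $\hat x_1y_1\wedge\hat y_1z_1\neq0$, again a contradiction.
\eb

\begin{theorem}\label{affine}
Let $H\leq\GL(V)$ be irreducible and let $C$ be a self-dual code of length $n=2^k$
invariant under the affine group $V{:}H$.
Assume that $k\geq10$, or that $k=9$ and $|H|$ is odd.
Then $C$ contains the characteristic vector of a subspace of index $8$ in $V$.
In particular $d(C)\leq n/8$.
\end{theorem}

\bew
The code $C$ is an ideal of the group algebra $R=\F_2V$, with basis $t_v$ $(v\in V)$.
The coefficient of $t_v$ in a product $ab$ is the inner product of $a$ and $t_vb$.
Therefore $C\cdot C=0$.

Let $J$ be the augmentation ideal. The assignment $1+t_v\mapsto v$ gives an
$H$-equivariant isomorphism of graded rings
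$\bigoplus_jJ^j/J^{j+1}\cong\Lambda V$.
Let $U_j\leq\Lambda^jV$ be the image of $C\cap J^j$. These spaces are
$H$-invariant and satisfy $U_i\wedge U_j=0$ for all $i,j$.

For $Y\leq X$ let $\Phi_Y:R\to\F_2[V/Y^\perp]$ be the natural ring homomorphism.
On the graded rings it induces the restriction of forms to $Y$.
If $\dim Y=3$ then $\Phi_Y(J^4)=0$.
By (\ref{dual}), applied to the translations by $Y^\perp$, it suffices to find $Y$
of dimension 3 with $\Phi_Y(C)=0$.

We have $C\subseteq J$, since all weights are even. Moreover $U_1\wedge U_1=0$ gives
$\dim U_1\leq1$, so $U_1=0$ by irreducibility.
If also $U_2=0$, then $C\subseteq J^3$, and we take for $Y$ an isotropic subspace
for $U_3$, given by Lemma \ref{tri} or Lemma \ref{nine}.

So let $U_2\neq0$, and choose $\omega=\sum_{i=1}^sx_i\wedge y_i\in U_2$ of maximal rank
$2s$. Multiplication by $\omega$ is a differential on $\Lambda V$.
The resulting complex is the tensor product of the complexes
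$\Lambda\langle x_i,y_i\rangle$, whose homology is spanned by $x_i$ and $y_i$, and of
the exterior algebra of a complement, with zero differential.
So its homology vanishes in degrees less than $s$, and in degree $s$ it is spanned by
the products $w_1\wedge\ldots\wedge w_s$ with $w_i\in\{x_i,y_i\}$.

If $s=1$, the nonzero elements of $U_2$ define 2-dimensional subspaces of $V$ that meet
pairwise. They have a nonzero common intersection or span a space of dimension at most 3.
If $s=2$, then $\omega\wedge U_2=0$ gives
$U_2\leq\Lambda^2\langle x_1,y_1,x_2,y_2\rangle$.
Both cases yield a nonzero proper $H$-invariant subspace of $V$.
Hence $s\geq3$, and so $U_2=\langle\omega\rangle$.
By irreducibility $2s=k$. In particular $s>3$, and $\omega\wedge U_3=0$ implies
$U_3\leq\omega\wedge V$.

If $f\in C$ has leading term $\omega$, it follows that $C\subseteq fR+J^4$.
Let $Y'\leq X$ be 4-dimensional and isotropic for $\omega$. Then $\Phi_{Y'}(f)$ lies in
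the cube of the augmentation ideal and defines an alternating trilinear form on $Y'$.
Choose $Y\leq Y'$ of dimension 3 containing a nonzero vector of the radical of this form.
Then $\Phi_Y(f)=0$, and hence $\Phi_Y(C)=0$.
\eb

Length 64 needs a separate argument.

\begin{lemma}\label{64}
No extremal doubly even code of length $64$ is invariant under a primitive
affine group.
\end{lemma}

\bew
Let $C$ be such a code, so that $d(C)=12$, and let the group be $V{:}H$ with
$H\leq\GL_6(2)$ irreducible. We record three properties of $H$.
\begin{itemize}
\item[(a)] Every element of order 3 fixes a nonzero vector (Lemma \ref{parity}).
\item[(b)] Every involution fixes exactly 16 vectors (Lemma \ref{inv}).
\item[(c)] There is no subgroup $K\cong7{:}3$ with $V|_K\cong S\oplus S^*$, where $S$ is
simple of dimension 3.
\end{itemize}
To prove (c), note that such a module is the space of even subsets of seven points.
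The orbits of $K$ on it have lengths $1,7,7,7,21,21$.
The self-dual code $\pi(C(K))$ of length 6 is a sum of three repetition codes of length 2.
So $C$ would contain a word of weight 8 or 22, which is impossible.

Let $N$ be a minimal normal subgroup of $H$. By Clifford's theorem $V|_N$ is a sum of
nontrivial simple modules of equal dimension. If $N$ is abelian, it is therefore a
3-group or a 7-group. In the first case there are three summands. Their kernels have index 3
and cannot cover $N$, contrary to (a).

Let $N$ be a 7-group, so that $V|_N=V_1\oplus V_2$. If $V_1\not\cong V_2$, then
$H\leq(7{:}3)\wr Z_2$ contains an involution interchanging $V_1$ and $V_2$.
It fixes 8 vectors, contrary to (b).
If $V_1\cong V_2$, then $H\leq\Gamma{\rm L}_2(8)$ and $N$ is the group of scalars.
By (a) and (b) the group $H\cap\GL_2(8)$ is a 7-group, so $|H|$ is odd.
Either $H\leq7{:}3$, or $H$ normalizes a diagonal group of order 49 and preserves its two
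eigenspaces. In both cases $H$ is reducible.

So $N$ is nonabelian. Suppose that $V|_N=V_1\oplus V_2$ with $\dim V_i=3$.
If $N=L_3(2)^2$, or if $N=L_3(2)$ and $V_2\cong V_1^*$, then (c) fails.
Otherwise $V_1\cong V_2$ and $H=L_3(2)\times H_0$ with $H_0\leq\GL_2(2)$ irreducible, and
(a) fails.

Finally let $N$ be irreducible. By the list of primitive groups of degree 64 \cite{RD},
it is one of
$$L_2(8),\ U_3(3),\ U_4(2),\ S_6(2),\ L_6(2),\ A_7,\ A_8 .$$
The group $L_2(8)$ violates (a). So do the next four, because their orders are divisible
by 27, and a subgroup of order 27 of the Sylow subgroup $Z_3\wr Z_3$ of $\GL_6(2)$
contains its center $\F_4^*$. The groups $A_7$ and $A_8$ violate (c).
\eb

\section{The main result.}

We use the following known results. The notation for simple groups is that of \cite{Atlas}.

\begin{theorem}\label{twotr} {\rm(\cite{MW}, \cite{CHK})}
Up to equivalence, the extremal doubly even codes with a $2$-transitive automorphism group
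are the extended quadratic residue codes of lengths $8$, $24$, $32$, $48$, $80$, $104$ and the
second order Reed--Muller code of length $32$.
\end{theorem}

\begin{theorem}\label{LS} {\rm(\cite{LS})}
Let $T$ be the socle of an almost simple primitive group, and assume that the point stabilizer
$T_\alpha$ has odd order. Then one of the following holds.
\begin{itemize}
\item[(i)] $T=L_2(q)$ acts on the projective line, with $q\equiv_43$.
\item[(ii)] $T=A_p$ and $T_\alpha=p{:}\frac{p-1}{2}$, with $p\equiv_43$ prime.
\item[(iii)] $T=L_d(q)$ or $U_d(q)$ with $d$ an odd prime, $T\neq U_3(3)$, and $T_\alpha$ is
the normalizer of a Singer subgroup.
\item[(iv)] $T=M_{23}$ and $T_\alpha=23{:}11$, or $T$ is one of the sporadic groups $Th$, $B$, $M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main}
Let $C$ be an extremal doubly even self-dual code. Then $\Aut(C)$ is primitive if and only if
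$C$ is equivalent to one of the seven codes of Theorem \ref{twotr}.
\end{theorem}

\bew
By Theorem \ref{twotr} it suffices to derive a contradiction from the assumption that
$G=\Aut(C)$ is primitive but not 2-transitive.
The length $n$ is a multiple of 8, it is at most 3928 by \cite{Zhang}, and $d(C)>n/6$.

\smallskip
\emph{Case 1: $n\notin\E$.}
By Lemma \ref{inv} the point stabilizer $G_\alpha$ has odd order.
In the O'Nan--Scott theorem \cite[Chapter 4]{DM}, the types built from diagonal actions and the
twisted wreath type have nonsolvable stabilizers.
So $G$ is affine, almost simple, or a product action group with almost simple components.

Let $G=V{:}H$ be affine, with $n=2^k$. Then $k\geq8$, and Theorem \ref{affine} excludes
$k\geq9$. For $k=8$ let $N$ be a minimal normal subgroup of $H$, an elementary abelian $p$-group.
The number of homogeneous components of $V|_N$ is odd and divides 8, so $V|_N$ is homogeneous.
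Hence $|N|=p$, the group $N$ fixes only the zero vector, and $p$ divides $2^8-1=3\cdot5\cdot17$.
This contradicts Lemma \ref{parity}.

Let $G$ have socle $T^j$ with $j>1$, in product action on $\Delta^j$.
Since $G_\alpha$ is transitive on the $j$ factors, $j$ is odd.
Thus $j=3$ and $|\Delta|\in\{6,8,10,12,14\}$.
The point stabilizers of $T$ on $\Delta$ have odd order, so $T=L_2(7)$ with $|\Delta|=8$, or
$T=L_2(11)$ with $|\Delta|=12$. In the first case $d(C)=88$, contrary to Lemma \ref{product}.
In the second case an element $(a,a,a)$ of order 11 has exactly one fixed point, contrary to
Lemma \ref{parity}.

Let $G$ be almost simple with socle $T$, and apply Theorem \ref{LS}.
In (i) the group is 2-transitive. In (ii) the degree $(p-2)!$ is $120\in\E$ or exceeds 3928.
It also exceeds 3928 in (iv), and in (iii) for $d\geq5$.
For $d=3$ the degree is $q^3(q^2-1)(q\mp1)/3$, which is at least 4000 for $q\geq5$.
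This leaves
$$(T,n)=(L_3(3),144),\quad(U_3(4),1600),\quad(L_3(4),960).$$
In the first two cases $T_\alpha=13{:}3$ is the normalizer of a Sylow 13-subgroup.
So an element of order 13 has exactly one fixed point, contrary to Lemma \ref{parity}.

In the third case $T_\alpha=7{:}3$ is not maximal in $T$, and $|G/T|$ is odd.
Hence $G=\PGL_3(4)$ and $G_\alpha=(\F_{64}^*{:}\langle\tau\rangle)/\F_4^*$, where $\tau(a)=a^4$.
Let $\xi\in\F_{64}^*$ have order 9 and let $g$ be its image in $G$.
Then $g$ has order 3 and $C_G(g)=G_\alpha$, so $\fix(g)=|g^G\cap G_\alpha|$.
The polynomial $x^3-\xi^3$ is irreducible over $\F_4$, so the conjugates of $g$ are the images of
the matrices with cube $\xi^3$. Three such matrices lie in $\F_{64}^*$.
Since $(a\tau^{\pm1})^3=a^{21}$, there are 21 in each of the cosets $\F_{64}^*\tau^{\pm1}$.
Therefore $\fix(g)=45/3=15$, contrary to Lemma \ref{parity}.

\smallskip
\emph{Case 2: $n\in\E$.}
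We use the lists of primitive groups of small degree (\cite[Appendix B]{DM}, \cite{RD}).
The only degrees in $\E$ with a primitive group that is not 2-transitive are
$16,40,56,64,112,120,136$ and $176$.

For $n=16$ the two doubly even self-dual codes $e_8\oplus e_8$ and $d_{16}^+$ have imprimitive groups,
with blocks of size 8 and 2 respectively.
For $n=64$ the group $G$ is affine or has socle $L_2(7)^2$ or $A_8^2\geq L_2(7)^2$ in product action.
These cases are excluded by Lemmas \ref{64} and \ref{product}.

For $n=120$ the socle is one of
$$A_7,\ A_8,\ A_9,\ A_{10},\ A_{16},\ L_2(16),\ L_3(4),\ S_4(4),\ S_6(2),\ S_8(2),\ O_8^+(2),$$
so $|G|$ is divisible by 9 or by 17. But by \cite{BCW} the order of $G$ divides
$2^a\cdot3\cdot5\cdot7\cdot19\cdot23\cdot29$ for some $a$.

The table lists the socles $T$ for the remaining degrees, each with an element $g\in T$.
\begin{center}\small
\begin{tabular}{c|l|l|l|c}
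$n$ & $T$ & action & $g$ & $\fix(g)$\\ \hline
40 & $S_4(3)$, $L_4(3)$ & cosets of a parabolic & regular unipotent & 1\\
112 & $U_4(3)$ & cosets of a parabolic & regular unipotent & 1\\
56 & $A_8$ & triples & 5-cycle & 1\\
56 & $L_3(4)$ & cosets of $A_6$ & order 5 & 1\\
136 & $L_2(16)$ & cosets of $D_{30}$ & order 5 & 1\\
136 & $L_2(17)$ & cosets of $D_{18}$ & order 9 & 1\\
136 & $A_{17}$ & pairs & 3-cycle & 91\\
136 & $S_4(4)$, $S_8(2)$ & quadratic forms of $+$ type & order 3, fixed space 0 & 1\\
136 & $O_8^-(2)$ & nonsingular vectors & order 3, fixed space $O_2^+$ & 1\\
176 & $M_{22}$ & cosets of $A_7$ & order 5 & 1\\
176 & $U_5(2)$ & nonisotropic points & reflection of order 3 & 41
\end{tabular}
\end{center}
The last column is obtained as follows. A regular unipotent element, here of 3-power order, lies in
exactly one parabolic subgroup of each type.
For $L_3(4)$, $L_2(16)$, $L_2(17)$ and $M_{22}$ the group $\langle g\rangle$ is a Sylow subgroup whose
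normalizer lies in a point stabilizer.
In the symplectic groups two fixed quadratic forms differ by the square of a fixed linear form, so there is
at most one, and there is one because $136\equiv_31$.
A hyperbolic plane over $\F_2$ has one nonsingular vector.
The unitary reflection fixes its center and the 40 nonisotropic points of its axis.
The counts for the alternating groups are immediate.
In every row $\fix(g)$ is odd, contrary to Lemma \ref{parity}.
\eb

Since extremal codes of length $24m$ are doubly even, we obtain:

\begin{folg}
The only extremal self-dual codes of length $24m$ with a primitive automorphism group are the extended
Golay code and the extended quadratic residue code of length $48$.
\end{folg}

The theorem also restricts imprimitive groups.

\begin{folg}
Let $C$ be an extremal doubly even code and let $G\leq\Aut(C)$ be transitive.
Assume that $G$ acts primitively on the set of orbits of a normal subgroup $K$ of odd order.
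Then $\pi(C(K))$ is one of the seven codes of Theorem \ref{twotr}.
In particular $K$ has $8$, $24$, $32$, $48$, $80$ or $104$ orbits.
\end{folg}

\bew
All orbits of $K$ have the same odd length $t$. So $\pi(C(K))$ is a doubly even self-dual code of length
$\ell=n/t$. Its minimum distance is a multiple of 4 and is at least $d(C)/t>\ell/6$, so this code is extremal.
Its automorphism group contains a primitive group, and Theorem \ref{main} applies.
\eb

\end{document}
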